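\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Sr}{\mathscr S}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ad}{\operatorname{ad}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{cor}[deff]{Corollary}

\begin{document}

\title[Duality without Discretization]{Besov and Triebel--Lizorkin Spaces on Filtered Lie Groups with Polynomial Growth: Duality without Discretization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
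We give a short proof of Calzi's duality theorem for the Besov and Triebel--Lizorkin spaces of a weighted subcoercive operator on a Lie group with polynomial growth. It covers all the exponents of that theorem, as well as Banach-valued distributions, and uses no discretization. The endpoints $p=1,\infty$ follow from an absorption argument which needs no maximal function. The same preliminaries also give a direct proof of the atomic decomposition.
\end{abstract}

\maketitle

\section{Introduction}

The spaces $B^{p,q}_\alpha$ and $F^{p,q}_\alpha$ measure regularity through the size of the pieces of a Littlewood--Paley decomposition (cf.~\cite{Triebel}). They can therefore be defined whenever an operator with a well localized functional calculus is available (cf., e.g.,~\cite{Hu,KP}). The weighted subcoercive operators of ter Elst and Robinson~\cite{ER}, which include sub-Laplacians and positive Rockland operators, are of this kind. The corresponding spaces were studied for $p,q\ge1$ in~\cite{BCP,C3}. On groups with polynomial growth, Calzi~\cite{C} treated all $p,q\in(0,\infty]$. That paper culminates in the description of the dual spaces~\cite[Theorems 5.1 and 5.2]{C}, which we regard as its main theorem.

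The proof in~\cite{C} follows Frazier and Jawerth~\cite{FJ} and transfers the problem to spaces of sequences. It relies on:
\begin{itemize}
\item Peetre-type and vector-valued maximal inequalities;
\item a sampling theorem on lattices;
\item almost diagonal matrices and the synthesis of atoms;
\item the duality of the sequence spaces, which at the endpoints requires a median operator and a John--Nirenberg-type lemma.
\end{itemize}
The recent treatment of tent spaces in~\cite{Haardt} also passes through sequences. The Euclidean proof in~\cite[\S2.11]{Triebel} does not, but there $F^{\infty,q}_\alpha$ is defined by a representation formula instead of a Carleson condition.

Our purpose is to prove the duality theorem without any of the tools in this list. The main difficulty is the pairing of $F^{1,q}_\alpha$ with $F^{\infty,q'}_{-\alpha}$. As in~\cite{FS72,CMS,FJ}, we remove at each scale a set of small density, after which H\"older's inequality applies. One usually pays for this removal by replacing the pieces of $f$ with a maximal function, an area function or a sequence of samples (cf.~also~\cite{Park}). We observe that Fubini's theorem suffices: the removed set carries at most half of the integral to be estimated, so that its contribution can be absorbed (Lemma~\ref{lem:key}). This is a weighted form of the principle that a band-limited function cannot concentrate its $L^1$ mass on a set of small density, cf.~Donoho and Logan~\cite{DL}. We have not seen it used for this purpose. The converse half of the theorem comes from one testing inequality, applied to three kinds of measures. The only maximal theorem we need is the scalar one of Hardy and Littlewood, and only for $F^{p,q}_\alpha$ with $1<p<\infty$.

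In~\cite{C}, the proofs of duality and of the atomic decomposition~\cite[Theorems 4.14 and 4.15]{C} depend on each other, so we prove the latter as well. Here the scheme is the classical one (cf.~\cite{FJ,Hu}), and the gain is only that sampling, matrices and duality are bypassed. No result of~\cite{C} is used. We do not revisit its sampling theorem or its heat semigroup characterization.

The paper is organized as follows. Section~\ref{sec:2} contains the kernel estimates and the properties of a family of averaging operators. In Section~\ref{sec:3} we define the spaces and prove the inclusions we need. Duality is proved in Section~\ref{sec:4}. Section~\ref{sec:5}, which is independent of Section~\ref{sec:4}, deals with atoms.

\section{Preliminaries}\label{sec:2}

\subsection{The Group and the Operator}

Let $G$ be a non-trivial connected Lie group with polynomial growth, and let $\beta$ be a (bi-invariant) Haar measure. The Lie algebra of $G$ carries a filtration, which assigns a degree $\deg X$ to each left-invariant differential operator $X$. The operators of degree at most $\lambda$ form a finite-dimensional space $U_\lambda$, spanned by the products of vector fields whose degrees add up to at most $\lambda$. We fix a norm $|X|$ on these operators, and a formally self-adjoint weighted subcoercive operator $\Lc$ of degree $m$.

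We shall only use the following facts (cf.~\cite{ER} and~\cite[Section 2, in particular Theorem 2.3]{Martini}). The control distance $d(x,y)=|y^{-1}x|$ is left-invariant and has compact closed balls, and
\[
\beta(B(e,r))\asymp r^Q\quad(r\le1),\qquad \beta(B(e,r))\asymp r^{Q_G}\quad(r\ge1)
\]
for some $Q>0$ and $Q_G\ge0$. We set $D=\max(Q,Q_G)$. The operator $\Lc$ is essentially self-adjoint on $C_c^\infty(G)$ and bounded below, and $e^{-t\Lc}f=f*h_t$, where $h_t$ is smooth and
\begin{equation}\label{eq:heat}
|Xh_{t^m}(x)|\le C_{X,N}\,t^{-Q-\deg X}(1+|x|/t)^{-N}\qquad(0<t\le1)
\end{equation}
for all $X$ and $N$.

The Schwartz space $\Sr$ is defined by the seminorms $\sup(1+|\cdot|)^N|Xf|$. It is a nuclear Fr\'echet $*$-algebra under convolution (cf.~\cite{Schweitzer}). For a Banach space $Z$, we write $\Sr'(Z)$ for the space of continuous linear maps $\Sr\to Z$. If $f\in\Sr'(Z)$ and $k\in\Sr$, then $f*k$ is a smooth function with polynomial growth, and $X(f*k)=f*Xk$.

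Constants implicit in $\lesssim$ may depend on the fixed parameters, but not on scales, points or functions. We set $p'=\infty$ for $p\le1$, and $j\wedge k=\min(j,k)$.

\subsection{Kernel Estimates}

The following result is of a well-known type (cf.~\cite{Hul}). We recall its proof by commutators, in the manner of~\cite{JN}.

\begin{lem}\label{lem:kernel}
The convolution kernel $k$ of $\theta(t^m\Lc)$ satisfies the estimates~\eqref{eq:heat}, uniformly for $t\in(0,1]$ and for $\theta$ in a bounded subset of $C_c^\infty(\R)$.
\end{lem}

\begin{proof}
Set $H=e^{-t^m\Lc}$ and $h=h_{t^m}$, and write $\theta(\lambda)=e^{-2\lambda}F(e^{-\lambda})$, so that $F$ stays bounded in $C_c^\infty((0,\infty))$. Then $Xk=(F(H)h)*Xh$. By~\eqref{eq:heat} and the Cauchy--Schwarz inequality, it suffices to show that $\|\omega^NF(H)h\|_2\lesssim t^{-Q/2}$ for $N\in\N$, uniformly over the truncated weights $\omega=\min(1+|\cdot|/t,M)$, $M\ge1$.

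Put $\ad T=\omega T-T\omega$. The operator $\ad^nH$ has kernel $(\omega(x)-\omega(y))^nh(y^{-1}x)$, so its norm on $L^2$ is $\lesssim1$. From
\[
\ad e^{i\xi H}=i\int_0^\xi e^{isH}(\ad H)e^{i(\xi-s)H}\,ds
\]
and Leibniz's rule we get $\|\ad^ne^{i\xi H}\|\lesssim(1+|\xi|)^n$ by induction. Hence $\|\ad^nF(H)\|\lesssim1$ by Fourier inversion. Finally, $\omega^NF(H)h=\sum_n\binom Nn(\ad^nF(H))(\omega^{N-n}h)$, and $\|\omega^{N-n}h\|_2\lesssim t^{-Q/2}$.
\end{proof}

\subsection{Averages}

Fix $\eps\in(0,1)$ and set $t_j=\eps^j$ for $j\in\N=\{0,1,\dots\}$. For $\gamma>D$ and for a positive function or measure $u$, define
\[
A_j^\gamma u=u*w_j,\qquad w_j(x)=t_j^{-Q}(1+|x|/t_j)^{-\gamma}.
\]
We write $A_j$ when the value of $\gamma$ is fixed or irrelevant. The operator $A_j$ is symmetric and $\int w_j\asymp1$. Thus $A_j$ is bounded on $L^p$ for $p\ge1$, and $(A_ju)^q\lesssim A_j(u^q)$ for $1\le q<\infty$. Moreover $A_ju\lesssim Mu$, where $M$ is the Hardy--Littlewood maximal operator of the doubling space $G$. The triangle inequality gives
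\begin{equation}\label{eq:slow}
A_j^\gamma u(y)\le(1+d(x,y)/t_j)^\gamma A_j^\gamma u(x).
\end{equation}
We also have
\begin{equation}\label{eq:comp}
A_jA_ku\lesssim A_{j\wedge k}u.
\end{equation}
Indeed, by symmetry we may assume that $j\ge k$ and consider $\int w_j(y)w_k(y^{-1}x)\,d\beta(y)$. The second factor is $\lesssim w_k(x)$ if $|x|\le t_k$ or $|y|\le|x|/2$, and the first factor is $\lesssim w_k(x)$ otherwise.

\begin{deff}
Take $p,q\in(0,\infty]$. For sequences $u=(u_j)_{j\in\N}$ of positive measurable functions, let $\|u\|_{\Bc^{p,q}}$ be the quasi-norm of $\ell^q(L^p)$. Let $\|u\|_{\Fc^{p,q}}$ be that of $L^p(\ell^q)$ if $p<\infty$, and set
\[
\|u\|_{\Fc^{\infty,q}}=\sup_{n\in\N,\,x\in G}\Big(t_n^{-Q}\int_{B(x,t_n)}\sum_{j\ge n}u_j^q\,d\beta\Big)^{1/q},\qquad \Fc^{\infty,\infty}=\Bc^{\infty,\infty}.
\]
\end{deff}

The $\min(1,p,q)$-th power of each of these quasi-norms is countably subadditive. Since $\one_{B(e,t_n)}\lesssim t_n^Qw_n\lesssim\one_{B(e,t_n)}*w_n$,
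\begin{equation}\label{eq:carl}
\|u\|_{\Fc^{\infty,q}}^q\asymp\sup_n\Big\|A_n\sum_{j\ge n}u_j^q\Big\|_\infty\qquad(q<\infty).
\end{equation}
For $i\in\mathbb Z$ we set $(\Ac_iu)_j=A_{j\wedge(j+i)}u_{j+i}$, with $u_k=0$ for $k<0$. In particular, $\Ac_0u=(A_ju_j)$.

\begin{lem}\label{lem:av}
Let $E$ be either $\Bc^{p,q}$ with $p\ge1$, or $\Fc^{p,q}$ with $p>1$ and $q\ge1$. Then $\|\Ac_iu\|_E\lesssim(1+|i|)\|u\|_E$.
\end{lem}

\begin{proof}
This is clear for $\Bc^{p,q}$. For $\Fc^{p,q}$ with $p<\infty$, we show by a classical argument (cf.~\cite{FS71}) that $u\mapsto(A_{k_j}u_j)$ is bounded, uniformly in the sequence $(k_j)$. If $q\le p$, then
\[
\int h\sum_j(A_{k_j}u_j)^q\lesssim\sum_j\int(A_{k_j}h)\,u_j^q\lesssim\int Mh\sum_ju_j^q
\]
for $h\ge0$, and $M$ is bounded on $L^{(p/q)'}$. The case $q>p$ follows by transposition.

If $q<p=\infty$, then~\eqref{eq:comp} gives
\[
A_n\sum_{j\ge n}(\Ac_iu)_j^q\lesssim A_n\sum_{k\ge n}u_k^q+\sum_{n-|i|\le k<n}A_ku_k^q,
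\]
and we conclude by~\eqref{eq:carl}.
\end{proof}

\section{Besov and Triebel--Lizorkin Spaces}\label{sec:3}

We call a sequence of operators \emph{admissible} if it has the form $T_j=\theta_j(t_j^m\Lc)$, with $(\theta_j)$ bounded in $C_c^\infty(\R)$. By Lemma~\ref{lem:kernel}, such operators act on $\Sr$ and on $\Sr'(Z)$, and
\begin{equation}\label{eq:dom}
|XT_jF|\lesssim t_j^{-\deg X}A_j^\gamma|F|\qquad\text{for every }\gamma>D,
\end{equation}
whenever $F$ is a function with polynomial growth or a measure with compact support.

Fix an admissible sequence $P_j=\phi_j(t_j^m\Lc)$ such that the $\phi_j$ with $j\ge1$ vanish on a common neighbourhood of $0$, and such that $\Phi=\sum_j|\phi_j(t_j^m\,\cdot\,)|^2$ is bounded away from zero. These are the Littlewood--Paley systems of~\cite{C}. There is $n_0$ such that $P_jP_k^*=0$ for $|j-k|>n_0$.

\begin{deff}
Take $p,q\in(0,\infty]$, $\alpha\in\R$ and a Banach space $Z$. The spaces $B^{p,q}_\alpha$ and $F^{p,q}_\alpha$ consist of the $f\in\Sr'(Z)$ for which $\|(t_j^{-\alpha}|P_jf|)\|_E$ is finite, where $E=\Bc^{p,q}$ and $E=\Fc^{p,q}$, respectively. If $\Xc$ is one of these spaces, $\mathring\Xc$ denotes the closure of $\Sr\otimes Z$ in $\Xc$.
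\end{deff}

Our proofs apply to every choice of $\eps$, $(\phi_j)$ and $\Lc$. That the spaces do not depend on this choice will be a by-product (Corollary~\ref{cor:indep}).

\begin{lem}\label{lem:cald}
For $f\in\Sr$, every seminorm of $P_jf$ is $O(t_j^n)$ for every $n$, with a constant which is a continuous seminorm of $f$. In particular, $\Sr$ embeds continuously in all the scalar spaces above. In addition, there is an admissible sequence of self-adjoint operators $\Gamma_j$ such that
\[
f=\sum_jP_j^*\Gamma_jP_jf
\]
in $\Sr$ for $f\in\Sr$, and in $\Sr'(Z)$ for $f\in\Sr'(Z)$.
\end{lem}

\begin{proof}
For $j\ge1$ we have $P_jf=t_j^{mn}[(t_j^m\Lc)^{-n}P_j]\Lc^nf$, and the operators in brackets are admissible. Hence~\eqref{eq:dom} gives the first assertion.

Take a real $\chi_j\in C_c^\infty(\R)$ equal to $1$ on the support of $\phi_j$, with $\chi_j=\chi_1\in C_c^\infty(\R\setminus\{0\})$ for $j\ge1$. Set $\Gamma_j=\chi_j(t_j^m\Lc)\Phi(\Lc)^{-1}$. This sequence is admissible, because only boundedly many terms of $\Phi$, with indices close to $j$, matter on the support of $\chi_j(t_j^m\,\cdot\,)$. For $f\in\Sr$ the series converges in $\Sr$ by the first assertion, and its sum is $f$ by the spectral theorem. The last assertion follows by transposition.
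\end{proof}

Next comes the usual sub-mean value inequality (cf.~\cite{ST,Rychkov}).

\begin{lem}\label{lem:sub}
Take $\gamma>D$ and $r\in(0,1]$. Then, for every $f\in\Sr'(Z)$,
\[
|P_jf|\lesssim A_j^{\gamma/r}|P_jf|\lesssim(A_j^\gamma|P_jf|^r)^{1/r}.
\]
\end{lem}

\begin{proof}
Put $u=|P_jf|$. Since $P_j=\chi_j(t_j^m\Lc)P_j$, we have $u\le C_\kappa A_j^\kappa u$ for every $\kappa>D$, whence the first inequality. Take $\kappa\ge\gamma/r$ and put $W=A_j^\kappa u(x)$. By~\eqref{eq:slow}, $u(y)\le C_\kappa(1+d(x,y)/t_j)^\kappa W$. Applying this to the factor $u^{1-r}$ of $u$ in the integral defining $W$, we find
\[
W\le(C_\kappa W)^{1-r}A_j^\gamma u^r(x).
\]
Therefore $W^r\le C_\kappa^{1-r}A_j^\gamma u^r(x)$, provided that $W$ is finite.

It remains to check that $W<\infty$ when $\kappa=\gamma/r$ and $A_j^\gamma u^r(x)<\infty$. Since $u$ has polynomial growth, the above argument applies at every point for some large $\kappa$. Hence $u^r\le CA_j^\gamma u^r$, with $C$ depending on $f$ and $j$. By~\eqref{eq:slow}, the function $u(y)(1+d(x,y)/t_j)^{-\gamma/r}$ is then bounded. Using this bound on the factor $u^{1-r}$ gives $W<\infty$.
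\end{proof}

From now on, $\sigma=Q(1/p-1)_+$. The second inclusion below is Jawerth's~\cite{Jawerth}, and we prove it by Hedberg's splitting~\cite{Hedberg}.

\begin{cor}\label{cor:incl}
If $p<1$, then $B^{p,q}_\alpha\subseteq B^{1,q}_{\alpha-\sigma}$ and $F^{p,q}_\alpha\subseteq B^{1,1}_{\alpha-\sigma}$ continuously.
\end{cor}

\begin{proof}
Put $u_j=t_j^{-\alpha}|P_jf|$. Lemma~\ref{lem:sub} with $r=p$ gives $\|u_j\|_\infty\lesssim t_j^{-Q/p}\|u_j\|_p$. Hence $t_j^\sigma\|u_j\|_1\lesssim\|u_j\|_p$, which is the first inclusion.

If $\|f\|_{F^{p,q}_\alpha}=1$, then $U=\sup_ju_j$ satisfies $\|U\|_p\le1$, and
\[
\sum_jt_j^\sigma u_j\lesssim\sum_{t_j^{-Q}\le U^p}t_j^{-Q}+U\sum_{t_j^{-Q}>U^p}t_j^\sigma\lesssim U^p.
\]
It suffices to integrate.
\end{proof}

\section{Duality}\label{sec:4}

Let $Z^*$ be the space of continuous antilinear functionals on $Z$, and set $\langle z|z^*\rangle=\overline{z^*(z)}$. The canonical pairing of $\Sr\otimes Z$ with $\Sr'(Z^*)$ is given by $\langle\varphi\otimes z|g\rangle=\langle z|g(\overline\varphi)\rangle$. For $Z=\C$ this is the usual sesquilinear pairing. When $\Lc$ and the $\phi_j$ are real, conjugation turns the next theorem into the bilinear statement which~\cite{C} gives for general $Z$.

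\begin{teo}\label{teo:dual}
Take $p,q\in(0,\infty]$ and $\alpha\in\R$. Let the $Z$-valued space $\Xc$ and the $Z^*$-valued space $\Yc$ be one of the following pairs:
\begin{enumerate}
\item $\Xc=B^{p,q}_\alpha$ and $\Yc=B^{p',q'}_{\sigma-\alpha}$;
\item $\Xc=F^{p,q}_\alpha$ and $\Yc=F^{p',q'}_{-\alpha}$, with $p,q\ge1$;
\item $\Xc=F^{p,q}_\alpha$ and $\Yc=B^{\infty,\infty}_{\sigma-\alpha}$, with either $p<1$, or $p=1$ and $q<1$.
\end{enumerate}
Then
\[
\mathsf B(f,g)=\sum_j\int\langle P_jf|\Gamma_jP_jg\rangle\,d\beta
\]
converges absolutely and defines a continuous sesquilinear form on $\Xc\times\Yc$. On $\mathring\Xc\times\Yc$, it is the unique continuous extension of the canonical pairing. The map $g\mapsto\mathsf B(\,\cdot\,,g)$ is an antilinear isomorphism of $\Yc$ onto the dual of $\mathring\Xc$.
\end{teo}

Since $F^{\infty,\infty}_{-\alpha}=B^{\infty,\infty}_{-\alpha}$, these are exactly the cases of~\cite[Theorems 5.1 and 5.2]{C}. The following lemma settles the endpoints.

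\begin{lem}\label{lem:key}
Take $q\in[1,\infty]$ and $\gamma>D$, and assume that $u_j\le C_0A_j^{2\gamma}u_j$ for every $j$. Then
\[
\sum_j\int u_j\,A_j^\gamma v_j\lesssim\|u\|_{\Fc^{1,q}}\|v\|_{\Fc^{\infty,q'}},
\]
with a constant which depends on $u$ only through $C_0$.
\end{lem}

\begin{proof}
We may assume that $\|u\|_{\Fc^{1,q}}<\infty$ and $\|v\|_{\Fc^{\infty,q'}}=1$. The functions $V_j=A_j^\gamma v_j$ are uniformly bounded (by~\eqref{eq:carl}, if $q'<\infty$). This settles the case $q=1$, and shows in general that $\int u_jV_j<\infty$.

Let $q>1$, and put
\[
\Sigma_j=\sum_{k\ge j}V_k^{q'}.
\]
By Lemma~\ref{lem:av} and~\eqref{eq:carl}, $A_j^\gamma\Sigma_j\le C_1$. Set $c=2C_0C_1$ and $\Omega_j=\{\Sigma_j>c\}$. Then~\eqref{eq:slow} and Chebyshev's inequality give
\[
A_j^{2\gamma}(\one_{\Omega_j}V_j)\le V_j\,A_j^\gamma\one_{\Omega_j}\le\frac{V_j}{2C_0}.
\]
Since $A_j^{2\gamma}$ is symmetric,
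\[
\int_{\Omega_j}u_jV_j\le C_0\int u_j\,A_j^{2\gamma}(\one_{\Omega_j}V_j)\le\frac12\int u_jV_j,
\]
so that $\int u_jV_j\le2\int_{G\setminus\Omega_j}u_jV_j$.

For every $x$ we have $\sum_{j\colon x\notin\Omega_j}V_j(x)^{q'}\le c$, as one sees by considering the least $j$ with $x\notin\Omega_j$. By H\"older's inequality in $j$,
\[
\sum_j\int u_jV_j\le2\int\sum_ju_jV_j\one_{G\setminus\Omega_j}\le2c^{1/q'}\|u\|_{\Fc^{1,q}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:dual}]
Let $E$ be the space used to define $\Xc$, and fix $\gamma>D/\min(1,p)$. We write $u_j=t_j^{-\alpha}|P_jf|$ and $v_j=t_j^\alpha|P_jg|$.

\textsc{Step I} We prove that $\mathsf B$ is continuous. Corollary~\ref{cor:incl}, together with the inclusion $F^{1,q}_\alpha\subseteq B^{1,1}_\alpha$ for $q<1$, reduces the matter to cases (1) and (2) with $p\ge1$. By~\eqref{eq:dom},
\[
\sum_j\int|P_jf|\,|\Gamma_jP_jg|\lesssim\sum_j\int u_jA_jv_j=\sum_j\int v_jA_ju_j.
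\]
In case (1), and in case (2) with $1<p<\infty$, we apply H\"older's inequality and Lemma~\ref{lem:av}. In case (2) with $p=1$ we apply Lemma~\ref{lem:key}, whose hypothesis holds by Lemma~\ref{lem:sub}. For $p=\infty$ we do the same with $u$ and $v$ interchanged.

By Lemma~\ref{lem:cald}, $\mathsf B(f,g)=\langle f|g\rangle$ for $f\in\Sr\otimes Z$. This gives uniqueness on $\mathring\Xc\times\Yc$, and shows that $g\mapsto\mathsf B(\,\cdot\,,g)$ is injective.

\textsc{Step II} Take a functional of norm at most $1$ on $\mathring\Xc$. By Lemma~\ref{lem:cald}, it equals $\langle\,\cdot\,|g\rangle$ on $\Sr\otimes Z$ for some $g\in\Sr'(Z^*)$. It remains to show that $\|g\|_\Yc\lesssim1$. We claim that
\begin{equation}\label{eq:test}
\sum_j\int v_j\,d\mu_j\lesssim\sum_{|i|\le n_0}\|\Ac_i\mu\|_E
\end{equation}
for every finite sequence $\mu=(\mu_j)$ of positive Radon measures with compact support.

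Take $\eta>0$. Since $P_jg$ is continuous, there is a Borel function $z_j$, taking finitely many values in the unit ball of $Z$, such that $\operatorname{Re}\langle z_j|P_jg\rangle\ge|P_jg|-\eta$ on the support of $\mu_j$. Then $f=\sum_jt_j^\alpha P_j^*(z_j\mu_j)$ belongs to $\Sr\otimes Z$, and
\[
\sum_jt_j^\alpha\int(|P_jg|-\eta)\,d\mu_j\le\operatorname{Re}\langle f|g\rangle\le\|f\|_\Xc.
\]
Since $P_jP_k^*=0$ for $|j-k|>n_0$, \eqref{eq:dom} and~\eqref{eq:comp} give $t_j^{-\alpha}|P_jf|\lesssim\sum_{|i|\le n_0}(\Ac_i\mu)_j$. Letting $\eta\to0$ proves~\eqref{eq:test}.

Observe that~\eqref{eq:test} holds for every exponent in the averages. If $p<\infty$, its right-hand side is $\lesssim\|(A_j\mu_j)\|_E$, because $w_j\asymp w_k$ for $|j-k|\le n_0$.

\textsc{Step III} We now choose $\mu$. Below, $(\xi_j)$ denotes an arbitrary finite sequence of positive bounded functions with compact support.

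\emph{Case (1) with $p\ge1$, and case (2) with $p>1$.} Take $\mu_j=\xi_j\beta$. By Lemma~\ref{lem:av}, $\sum_j\int v_j\xi_j\lesssim\|\xi\|_E$. Since $\|\xi\|_{\Fc^{\infty,q}}\lesssim\|\xi\|_{L^\infty(\ell^q)}$, the converse of H\"older's inequality gives $\|g\|_\Yc\lesssim1$, also when $p=\infty$.

\emph{Case (1) with $p<1$, and case (3).} Take $\mu_j=c_jt_j^{-\sigma}\delta_{x_j}$, with arbitrary $c_j\ge0$ and $x_j\in G$. Then $\|A_j\mu_j\|_p\lesssim c_j$. In case (1) we get $\sum_jc_jt_j^{-\sigma}\|v_j\|_\infty\lesssim\|c\|_{\ell^q}$, that is, $\|g\|_\Yc\lesssim1$. In case (3) we take a single non-zero $c_j$ and get $t_j^{-\sigma}\|v_j\|_\infty\lesssim1$, as required.

\emph{Case (2) with $p=1$.} Fix a ball $B=B(x_0,t_n)$. Take $\mu_j=\xi_j\beta$, where $\xi_j$ vanishes outside $B$, and vanishes identically for $j<n$. For $y\in B$ and $j\ge n$ we have $1+d(x,x_0)/t_n\le2(1+d(x,y)/t_j)$. Hence
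\[
A_j^{2\gamma}\xi_j\lesssim\omega\,A_j^\gamma\xi_j,\qquad\text{where }\omega=(1+d(\,\cdot\,,x_0)/t_n)^{-\gamma}.
\]
By~\eqref{eq:test} and H\"older's inequality,
\[
\sum_{j\ge n}\int_Bv_j\xi_j\lesssim\|\omega\|_{q'}\|(A_j^\gamma\xi_j)\|_{L^q(\ell^q)}\lesssim t_n^{Q/q'}\|\xi\|_{L^q(\ell^q)}.
\]
By the converse of H\"older's inequality, this means that $\|v\|_{\Fc^{\infty,q'}}\lesssim1$.
\end{proof}

\section{Atomic Decomposition}\label{sec:5}

Fix $\delta>0$ and $R\ge2$. Let $(x_{jk})$ be a lattice: for every $j\in\N$, the balls $B_{jk}=B(x_{jk},\delta t_j)$ are pairwise disjoint, and the balls $B(x_{jk},R\delta t_j)$ cover $G$. With a family of coefficients $\lambda=(\lambda_{jk})$ we associate the functions
\[
\Lambda_j=t_j^{-\alpha}\sum_k|\lambda_{jk}|\one_{B_{jk}}.
\]
Up to equivalence, $\|\Lambda\|_{\Bc^{p,q}}$ and $\|\Lambda\|_{\Fc^{p,q}}$ are the quasi-norms of the spaces $b^{p,q}_\alpha$ and $f^{p,q}_\alpha$ of~\cite{C}. The atoms are also those of~\cite{C}, after rescaling $b_{jk}$.

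\begin{deff}
Take $K,S\in\N$, $N>0$ and $p_0\in[1,\infty]$. Set $S_0=0$ and $S_j=S$ for $j\ge1$. The $Z$-valued distributions $a_{jk}=(t_j^m\Lc)^{S_j}b_{jk}$ are \emph{atoms} if
\[
\big\|(1+d(\,\cdot\,,x_{jk})/t_j)^N(t_j^m\Lc)^ib_{jk}\big\|_{p_0}\le t_j^{Q/p_0}\qquad\text{for }i=0\text{ and }i=K+S_j.
\]
They are \emph{strong atoms} if $b_{jk}\in C_c^\infty(B(x_{jk},2R\delta t_j);Z)$ and $|Xb_{jk}|\le|X|t_j^{-\deg X}$ for every $X\in U_{(K+S_j)m}$.
\end{deff}

Strong atoms are atoms, up to a constant factor.

\begin{teo}\label{teo:atom}
Take $p,q\in(0,\infty]$ and $\alpha\in\R$. Let $(\Xc,E,\tau)$ be either $(B^{p,q}_\alpha,\Bc^{p,q},\min(1,p))$ or $(F^{p,q}_\alpha,\Fc^{p,q},\min(1,p,q))$, and assume that
\[
Km>Q/p_0+\alpha,\qquad Sm>Q/\tau-Q/p_0-\alpha,\qquad N>D/\tau.
\]
\begin{enumerate}
\item If the $a_{jk}$ are atoms and $\|\Lambda\|_E<\infty$, then $f=\sum\lambda_{jk}a_{jk}$ converges in $\Sr'(Z)$, and $\|f\|_\Xc\lesssim\|\Lambda\|_E$. If $\lambda$ is a limit of finitely supported families for this quasi-norm, then the series converges in $\mathring\Xc$.
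\item Every $f\in\Xc$ can be written as $\sum\lambda_{jk}a_{jk}$, with strong atoms $a_{jk}$ and $\|\Lambda\|_E\lesssim\|f\|_\Xc$.
\end{enumerate}
\end{teo}

\begin{lem}\label{lem:part}
There are $\zeta_{jk}\in C_c^\infty(B(x_{jk},2R\delta t_j))$ such that $\sum_k\zeta_{jk}=1$ for every $j$, and $|X\zeta_{jk}|\lesssim t_j^{-\deg X}$ for every $X$.
\end{lem}

\begin{proof}
Take a non-zero $\varphi\in C_c^\infty(G)$. As $t\to0$, we have $\varphi*h_t\to\varphi$ in $L^2$, while $\varphi*h_t-(\int h_t)\varphi\to0$ by~\eqref{eq:heat}. Thus $\int h_t\to1$.

Put $s_j=R\delta t_j$. By~\eqref{eq:heat}, if $c>0$ is small enough, independently of $j$, the function $\operatorname{Re}(\one_{B(e,3s_j/2)}*h_{(ct_j)^m})$ is $>2/3$ on $B(e,s_j)$ and $<1/3$ outside $B(e,7s_j/4)$. Its derivatives satisfy the required bounds. Compose it with a smooth increasing function equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$, and translate the result on the left by $x_{jk}$. Finally, divide by the sum over $k$. This sum is at least $1$ and, by doubling, has boundedly many non-zero terms near each point.
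\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:atom}]
Fix $r<\tau$ such that $Nr>D$ and $Sm>Q/r-Q/p_0-\alpha$, and set $A_j=A_j^{Nr}$. We have $\|u\|_E^r=\|u^r\|_{E_r}$, where $E_r$ is the space of the same type as $E$ with exponents $p/r$ and $q/r$. Lemma~\ref{lem:av} applies to $E_r$.

\textsc{Step I} We have
\[
P_la_{jk}=\begin{cases}(t_j/t_l)^{Sm}\,[(t_l^m\Lc)^{S_j}P_l]\,b_{jk}&\text{if }l\le j,\\ (t_l/t_j)^{Km}\,[(t_l^m\Lc)^{-K}P_l]\,(t_j^m\Lc)^{K+S_j}b_{jk}&\text{if }l>j.\end{cases}
\]
The operators in brackets are admissible, and
\[
1+d(x,x_{jk})/t_{j\wedge l}\le(1+d(x,y)/t_l)(1+d(y,x_{jk})/t_j).
\]
Therefore Lemma~\ref{lem:kernel} and H\"older's inequality give
\begin{equation}\label{eq:atom}
|P_la_{jk}|\lesssim\eps^{(j-l)Q/p_0+(j-l)_+Sm+(l-j)_+Km}\,(1+d(\,\cdot\,,x_{jk})/t_{j\wedge l})^{-N}.
\end{equation}
Since the $B_{jk}$ are disjoint and have measure $\asymp t_j^Q$,
\[
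t_j^{-\alpha r}\sum_k|\lambda_{jk}|^r(1+d(\,\cdot\,,x_{jk})/t_{j\wedge l})^{-Nr}\lesssim\eps^{-(j-l)_+Q}A_{j\wedge l}\Lambda_j^r.
\]
Set $\eta=r\min(Sm+Q/p_0+\alpha-Q/r,\;Km-Q/p_0-\alpha)>0$. By the subadditivity of $s\mapsto s^r$,
\begin{equation}\label{eq:maj}
t_l^{-\alpha}\sum_{j,k}|\lambda_{jk}|\,|P_la_{jk}|\lesssim U_l,\qquad\text{where }U_l^r=\sum_{i\in\mathbb Z}\eps^{\eta|i|}(\Ac_i\Lambda^r)_l.
\end{equation}
Lemma~\ref{lem:av} now gives $\|U\|_E\lesssim\|\Lambda\|_E$.

\textsc{Step II} We deal with convergence. We have $\|\Lambda_j\|_p\lesssim\|\Lambda\|_E$; for $\Fc^{\infty,q}$, this holds because $\Lambda_j$ is constant on each $B_{jk}$. Hence $\|U_l\|_\infty\lesssim t_l^{-Q/p}\|\Lambda\|_E$ by H\"older's inequality. For $\varphi\in\Sr$, Lemma~\ref{lem:cald} and~\eqref{eq:maj} show that
\[
\sum_{j,k}|\lambda_{jk}|\,|a_{jk}(\overline\varphi)|\lesssim\|\Lambda\|_E\sum_lt_l^{\alpha-Q/p}\|\Gamma_lP_l\varphi\|_1,
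\]
and that the last sum is a continuous seminorm of $\varphi$. The partial sums of $\sum\lambda_{jk}a_{jk}$ are thus equicontinuous and converge pointwise, in any order. They therefore converge uniformly on the bounded subsets of $\Sr$, which are relatively compact. By Step I, the sum $f$ satisfies $\|f\|_\Xc\lesssim\|\Lambda\|_E$.

To complete the proof of (1), it suffices to show that each atom $a=a_{jk}$ lies in $\mathring\Xc$. Take $N_1\in(D/\tau,N)$. If $|F|\le(1+|\cdot|)^{-N_1}$, then $P_nP_l^*F$ satisfies the same bound up to a constant, and vanishes for $|n-l|>n_0$. Hence $\|P_l^*F\|_\Xc\lesssim t_l^{-\alpha}$.

By~\eqref{eq:atom}, the continuous function $F_l=\Gamma_lP_la$ satisfies $|F_l|\le C_at_l^{Km-Q/p_0}(1+|\cdot|)^{-N}$. Approximating it by elements of $C_c(G)\otimes Z$, uniformly with the weight $(1+|\cdot|)^{N_1}$, we see that $P_l^*F_l\in\mathring\Xc$. Finally, $a=\sum_lP_l^*F_l$ converges in $\Xc$, since $Km-Q/p_0>\alpha$.

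\textsc{Step III} To prove (2), take $f\in\Xc$ and put
\[
G_j=(t_j^m\Lc)^{-S_j}P_j^*\Gamma_jP_jf,\qquad W_j=(A_j|P_jf|^r)^{1/r}.
\]
By Lemma~\ref{lem:av}, $\|(t_j^{-\alpha}W_j)\|_E\lesssim\|f\|_\Xc$. By~\eqref{eq:slow}, $W_j$ is finite and comparable to $W_j(x_{jk})$ on $B(x_{jk},2R\delta t_j)$. By~\eqref{eq:dom} and Lemma~\ref{lem:sub}, $|XG_j|\lesssim t_j^{-\deg X}W_j$.

Set $\lambda_{jk}=CW_j(x_{jk})$ and $b_{jk}=\zeta_{jk}G_j/\lambda_{jk}$. (If $\lambda_{jk}=0$, then $G_j=0$ and we take $b_{jk}=0$.) By Leibniz's rule, the $b_{jk}$ define strong atoms if $C$ is large enough. Moreover $\Lambda_j\lesssim t_j^{-\alpha}W_j$, and $\sum_k\lambda_{jk}a_{jk}=P_j^*\Gamma_jP_jf$. The conclusion follows from Step II and Lemma~\ref{lem:cald}.
\end{proof}

\begin{cor}\label{cor:indep}
The spaces $B^{p,q}_\alpha$ and $F^{p,q}_\alpha$ do not depend on $\eps$, $(\phi_j)$ or $\Lc$.
\end{cor}

\begin{proof}
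We mark a second choice with tildes. Take $p_0=\infty$ and integers $K,\tilde K\ge0$ with $Km\ge\tilde K\tilde m>\alpha$, and decompose $f\in\Xc$ into strong atoms. Given $n$, define $l=l(n)$ by $t_{l+1}<\tilde t_n\le t_l$.

Then~\eqref{eq:atom} holds with $\tilde P_n$ in place of $P_l$ and $\tilde K\tilde m$ in place of $Km$. For $l\le j$, this is because $\tilde P_n(t_l^m\Lc)^{S_j}$ is the adjoint of $(t_l^m\Lc)^{S_j}\tilde P_n^*$, whose kernel is controlled by Lemma~\ref{lem:kernel}. For $l>j$, we insert powers of $\tilde\Lc$ instead of $\Lc$, and use the bound $|(t_j^{\tilde m}\tilde\Lc)^{\tilde K}a_{jk}|\lesssim1$.

Hence $\tilde t_n^{-\alpha}|\tilde P_nf|\lesssim U_{l(n)}$, with $U$ as in~\eqref{eq:maj} for a suitable $\eta>0$. The map $n\mapsto l(n)$ is non-decreasing and boundedly many-to-one, and $\tilde t_n\asymp t_{l(n)}$. Therefore $\|f\|_{\tilde\Xc}\lesssim\|U\|_E\lesssim\|f\|_\Xc$, and we conclude by symmetry.
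\end{proof}

\begin{thebibliography}{99}

\bibitem{BCP} T.~Bruno, M.~Calzi, M.~M.~Peloso, \emph{Function spaces for weighted subcoercive operators}, arXiv:2609.15826.

\bibitem{C} M.~Calzi, \emph{Besov and Triebel--Lizorkin spaces on filtered Lie groups with polynomial growth, I: inclusions, discretization, duality}, arXiv:2609.17085.

\bibitem{C3} M.~Calzi, \emph{Besov and Triebel--Lizorkin spaces on filtered Lie groups, III: the spaces $F^{\infty,q}_\alpha$}, arXiv:2609.16905.

\bibitem{CMS} R.~R.~Coifman, Y.~Meyer, E.~M.~Stein, \emph{Some new function spaces and their applications to harmonic analysis}, J. Funct. Anal. 62 (1985), 304--335.

\bibitem{DL} D.~L.~Donoho, B.~F.~Logan, \emph{Signal recovery and the large sieve}, SIAM J. Appl. Math. 52 (1992), 577--591.

\bibitem{ER} A.~F.~M.~ter Elst, D.~W.~Robinson, \emph{Weighted subcoercive operators on Lie groups}, J. Funct. Anal. 157 (1998), 88--163.

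\bibitem{FS71} C.~Fefferman, E.~M.~Stein, \emph{Some maximal inequalities}, Amer. J. Math. 93 (1971), 107--115.

\bibitem{FS72} C.~Fefferman, E.~M.~Stein, \emph{$H^p$ spaces of several variables}, Acta Math. 129 (1972), 137--193.

\bibitem{FJ} M.~Frazier, B.~Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. 93 (1990), 34--170.

\bibitem{Haardt} L.~Haardt, \emph{A coherent theory of tent spaces and homogeneous Triebel--Lizorkin spaces}, arXiv:2602.20305.

\bibitem{Hedberg} L.~I.~Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{Hu} G.~Hu, \emph{Besov and Triebel--Lizorkin spaces associated with non-negative self-adjoint operators}, J. Math. Anal. Appl. 411 (2014), 753--772.

\bibitem{Hul} A.~Hulanicki, \emph{A functional calculus for Rockland operators on nilpotent Lie groups}, Studia Math. 78 (1984), 253--266.

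\bibitem{Jawerth} B.~Jawerth, \emph{Some observations on Besov and Lizorkin--Triebel spaces}, Math. Scand. 40 (1977), 94--104.

\bibitem{JN} A.~Jensen, S.~Nakamura, \emph{Mapping properties of functions of Schr\"odinger operators between $L^p$-spaces and Besov spaces}, Adv. Stud. Pure Math. 23 (1994), 187--209.

\bibitem{KP} G.~Kerkyacharian, P.~Petrushev, \emph{Heat kernel based decomposition of spaces of distributions in the framework of Dirichlet spaces}, Trans. Amer. Math. Soc. 367 (2015), 121--189.

\bibitem{Martini} A.~Martini, \emph{Spectral theory for commutative algebras of differential operators on Lie groups}, J. Funct. Anal. 260 (2011), 2767--2814.

\bibitem{Park} B.~J.~Park, \emph{Equivalence of (quasi-)norms on a vector-valued function space and its applications to multilinear operators}, Indiana Univ. Math. J. 70 (2021), 1677--1716.

\bibitem{Rychkov} V.~S.~Rychkov, \emph{On a theorem of Bui, Paluszy\'nski, and Taibleson}, Proc. Steklov Inst. Math. 227 (1999), 280--292.

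\bibitem{Schweitzer} L.~B.~Schweitzer, \emph{Dense $m$-convex Fr\'echet subalgebras of operator algebra crossed products by Lie groups}, Internat. J. Math. 4 (1993), 601--673.

\bibitem{ST} J.-O.~Str\"omberg, A.~Torchinsky, \emph{Weighted Hardy Spaces}, Lecture Notes in Math. 1381, Springer, 1989.

\bibitem{Triebel} H.~Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\end{thebibliography}

\end{document}
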